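\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\MFN}{{\sf MFn}}
\newcommand{\Rad}{{\sf Rad}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\rad}[1]{\langle #1\rangle}

\begin{document}

\title{Constructive Gelfand duality via radical ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short constructive proof of Gelfand duality by interpreting the
  relations that define the spectrum of a commutative C*-algebra in the frame
  of radical ideals of its self-adjoint part.
\end{abstract}

\maketitle

\section{Introduction}

Gelfand duality represents a commutative C*-algebra as the algebra of
continuous functions on its spectrum. A choice principle is needed to supply
the spectrum with points. Banaschewski and Mulvey \cite{BM00,BM06} therefore
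treated the spectrum as a locale, given by generators and relations, and they
obtained the duality in every Grothendieck topos by an appeal to Barr's
theorem. The difficult part is to show that the relations do not prove too
much: if they prove that the Gelfand transform $\hat a$ is bounded by $r$, then
$a$ itself has to be bounded by $r$.

Coquand and Spitters \cite{CS09}, building on \cite{Coq05}, proved this
constructively. They first eliminate the one infinitary relation. The lattice
presented by the other relations is then described by a formal
Positivstellensatz, which is proved by cut-elimination \cite{CLR,Coq05}. A
cancellation theorem of Krivine \cite{Kri} turns the resulting identity into a
bound on an auxiliary seminorm, and this seminorm is finally compared with the
norm. There is also a route through lattice-ordered structures, using either
positive elements up to mutual domination \cite{Coq05,CS05,HLS} or closed
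$\ell$-ideals \cite{Ban97}. For that route one has to show that the
self-adjoint elements form a lattice, and to relate the lattice operations to
the product.

The proof below needs none of these steps. Let $G$ be the group of invertible
squares in the ring of self-adjoint elements. We read the generator ``$a>0$''
as the radical ideal generated by
\[
  \{x \mid xa=xp \text{ for some } p\in G\},
\]
that is, as the part of the Zariski spectrum where $a$ agrees locally with an
invertible square. Each relation, the infinitary one included, is then checked
by a few lines of ring arithmetic, and this ideal contains $1$ only if $a\in G$.
The preservation of the norm follows. The same interpretation produces
partitions of unity, so that surjectivity of the transform does not require the
constructive Stone--Weierstrass theorem \cite{BM97}.

The ingredients are known. The estimates of Section~\ref{squares} rearrange
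those of \cite{CS09} and of Kelley and Vaught \cite{KV}; we prove them in full.
The frame of radical ideals is the pointfree Zariski spectrum, which goes back
to Joyal; see \cite{Joh,Ban96}. In classical terms, our interpretation is the
retraction of the prime spectrum onto the maximal spectrum studied in
\cite{DO,Mul}. Henry \cite{Hen} relates opens of the spectrum to closed ideals
constructively, with the duality already in hand. What appears to be new is the
observation that the retraction can be written down before the duality is
known, and then proves it. We do use completeness of the algebra, so we do not
recover the results of \cite{Coq05} on general Archimedean rings.

Section~\ref{prelim} fixes the definitions. Section~\ref{squares} treats
invertible squares, and Section~\ref{model} gives the interpretation. The main
theorem, that the Gelfand transform preserves the norm, is deduced in
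Section~\ref{gelfand}. In Section~\ref{applications} we apply the
interpretation once more to obtain the remaining parts of the duality.

\section{\label{prelim}Preliminaries}

We reason in the internal logic of a topos with a natural numbers object,
without excluded middle or any form of choice. The definitions are those of
\cite{BM06,CS09}. Throughout, $r,s$ denote positive rationals and $q,q'$
arbitrary rationals.

Norms are \emph{upper reals}: $\|c\|$ is given by the inhabited, open, upward
closed set of those $r$ with $\|c\|<r$. An inequality $\alpha\leqslant\beta$
between upper reals means that $\beta<r$ implies $\alpha<r$. A
\emph{commutative C*-algebra} is a commutative unital $*$-algebra $A$ over
$\mathbb{Q}[i]$ with a submultiplicative seminorm such that
\[
  \|1\|\leqslant 1,\qquad \|c^*\|=\|c\|,\qquad \|c^*c\|=\|c\|^2,
\]
in which every Cauchy approximation converges to a unique element. A
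\emph{Cauchy approximation} is a sequence of inhabited subsets $C_n$ such that
the diameter of $\bigcup_{k\geqslant n}C_k$ tends to $0$.

Fix such an $A$, and let $B$ be the closed $\mathbb{Q}$-subalgebra of its
self-adjoint elements, so that $A=B\oplus iB$. Elements are taken in $B$ unless
we say otherwise. In particular, a \emph{square} is the square of an element
of $B$.

The \emph{spectrum} $X=\MFN(B)$ is the locale whose frame $\Op(X)$ has a
generator $D(a)$ for each $a\in B$, subject to
\begin{enumerate}
\item $D(1)=1$,
\item $D(-a^2)=0$,
\item $D(a+b)\leqslant D(a)\vee D(b)$,
\item $D(a)\wedge D(-a)=0$,
\item $D(ab)=(D(a)\wedge D(b))\vee(D(-a)\wedge D(-b))$,
\item $D(a)=\bigvee_{r>0}D(a-r)$.
\end{enumerate}
This is the presentation used in \cite{CS09} for the locale $\MFN(A)$ of
multiplicative functionals on $A$. The \emph{Gelfand transform} of $a\in B$ is
the map $\hat a$ from $X$ to the locale $\mathbb{R}$ given by
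\[
  \hat a^{-1}(q,q')=D(a-q)\wedge D(q'-a),
\]
and that of $a+ib\in A$ is $\hat a+i\hat b:X\to\mathbb{C}$. For
$f:X\to\mathbb{C}$, the statement $\|f\|<r$ means that $f$ factors through the
open disc of radius $r$ around $0$. Thus, for $a\in B$, we have $\|\hat a\|<r$
iff $D(r-a)\wedge D(r+a)=1$.

\section{\label{squares}Invertible squares}

The invertible squares of $B$ form a multiplicative group $G$.

\begin{lemma}\label{norm}
Let $a\in B$ and $r>0$.
\begin{enumerate}
\item[(i)] If $a$ and $r-a$ are squares, then $\|a\|\leqslant r$.
\item[(ii)] If $\|r-a\|\leqslant r$, then $a$ is a fourth power. If
  $\|r-a\|<r$, then $a\in G$.
\item[(iii)] If $a$ is a square and $\|a\|\leqslant r$, then
  $\|r-a\|\leqslant r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a=u^2$, $r-a=v^2$ and $c=u+iv\in A$. Then $u=\frac12(c+c^*)$ and
$c^*c=r$, so $\|a\|=\|u\|^2\leqslant\|c\|^2\leqslant r$.

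(ii) Either hypothesis persists when $r$ is increased. Taking $r$ to be the
fourth power of an integer and dividing by it, we may assume $r=1$. The
binomial series is
\[
  \sqrt{1-t}=1-\sum_{n\geqslant1}(\beta_{n-1}-\beta_n)t^n,
  \qquad \beta_n=\prod_{k=1}^n\frac{2k-1}{2k}.
\]
The $\beta_n$ decrease from $1$ to $0$, since $\beta_n^2\leqslant1/(2n+1)$ by
induction. Hence the series converges absolutely at $t=1-a$, to an element $b$
with $b^2=a$ and $\|1-b\|\leqslant1$. For the same reason $b$ is a square. If
$\|1-a\|<1$, then $\sum_{n\geqslant0}(1-a)^n$ is an inverse of $a$.

(iii) By (ii), $r-a$ is a square. Apply (i) to it.
\end{proof}

By a \emph{modulus} of $a$ we mean a square $m$ such that $(m+a)(m-a)=0$. We
never need moduli of more than two elements at a time, so their uniqueness
plays no role.

\begin{proposition}\label{group}
Let $a\in B$ and $p\in G$.
\begin{enumerate}
\item[(a)] $p-r\in G$ for all sufficiently small $r>0$.
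\item[(b)] If $b$ is a square, then $p+b\in G$.
\item[(c)] $a$ has a modulus.
\item[(d)] $\|a\|<r$ iff both $r-a$ and $r+a$ lie in $G$. In particular
  $r\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\|rp^{-1}\|<1$, then $p-r=p(1-rp^{-1})\in G$ by (ii).

(b) Take $r$ as in (a), and $s$ bounding $\|p-r\|$ and $\|b\|$. By (iii),
\[
  \|(2s+r)-(p+b)\|\leqslant\|s-(p-r)\|+\|s-b\|\leqslant 2s<2s+r,
\]
so (ii) applies.

(c) By (iii) and (ii), $a^2=u^4$ for some $u$. Take $m=u^2$.

(d) If $\|a\|<r$, then $r\pm a\in G$ by (ii). Conversely, if $r\pm a\in G$,
then $r^2-a^2\in G$. By (a), $(r^2-s)-a^2$ is a square for some $s<r^2$, and
(i) gives $\|a\|^2=\|a^2\|\leqslant r^2-s<r^2$.
\end{proof}

\section{\label{model}Radical ideals}

This section uses only the ring structure of $B$ and properties (a)--(d). For
$S\subseteq B$, let $\rad{S}$ be the set of elements having a power in the
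ideal generated by $S$. In the complete lattice $\Rad(B)$ of radical ideals of
$B$ we have
\[
  \rad{S}\wedge\rad{T}=\rad{ST},\qquad
  \bigvee_j\rad{S_j}=\Bigl\langle\bigcup_jS_j\Bigr\rangle,
\]
where $ST=\{xy\mid x\in S,\ y\in T\}$. Indeed, if $x^k$ and $x^l$ lie in the
ideals generated by $S$ and by $T$, then $x^{k+l}$ lies in the one generated by
$ST$; the rest is immediate. Since products of sets distribute over unions,
$\Rad(B)$ is a frame. We put
\[
  S(a)=\{x\in B\mid xa=xp\text{ for some }p\in G\},\qquad I(a)=\rad{S(a)}.
\]

\begin{proposition}\label{sound}
The ideals $I(a)$ satisfy relations \textup{(1)--(6)}. Hence there is a frame
homomorphism $h:\Op(X)\to\Rad(B)$ with $h(D(a))=I(a)$.
\end{proposition}

\begin{proof}
Since $G$ is a group, $I(ap)=I(a)$ for $p\in G$. If $xa=xp$ and $yb=yp'$, then
$xy(a+b)=xy(p+p')$ and $xy\,ab=xy\,pp'$. As $G$ is closed under sums, by (b),
and under products, we get
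\[
  I(a)\wedge I(b)\leqslant I(a+b)\wedge I(ab).\tag{$*$}
\]

\emph{Relation} (1). We have $1\in S(1)$.

\emph{Relation} (2). If $-xa^2=xp$ with $p\in G$, then $x(p+a^2)=0$, so $x=0$
by (b).

\emph{Relation} (4). By $(*)$ and (2), $I(a)\wedge I(-a)\leqslant I(0)=0$.

\emph{Relation} (6). By (a) and (b), $G=\bigcup_{r>0}(r+G)$. So
$S(a)=\bigcup_{r>0}S(a-r)$.

\emph{Relation} (3). Suppose that $x(a+b)=xp$ with $p\in G$. Take $r$ with
$p-2r\in G$, let $m,m'$ be moduli of $a-r$ and $b-r$, and put
\[
  y=m+a-r,\qquad z=m'+b-r.
\]
By the definition of a modulus, $ya=y(r+m)$. So $y\in S(a)$, and likewise
$z\in S(b)$. Moreover
\[
  x(y+z)=x\bigl((p-2r)+m+m'\bigr),
\]
and the last factor is invertible by (b). Thus $x$ is a multiple of $y+z$, and
lies in $I(a)\vee I(b)$.

\emph{Relation} (5). The inequality $\geqslant$ follows from $(*)$. For the
other, take $r>\|b\|$ and write $ab=a(r+b)+(-a)r$. Both $r+b$ and $r$ are in
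$G$, so (3) gives $I(ab)\leqslant I(a)\vee I(-a)$. Symmetrically,
$I(ab)\leqslant I(b)\vee I(-b)$. Hence $I(ab)$ is covered by the four meets
$I(\pm a)\wedge I(\pm b)$. The two with opposite signs lie below $I(-ab)$ by
$(*)$, so they are disjoint from $I(ab)$ by (4) and can be dropped.
\end{proof}

\begin{proposition}\label{main}
$D(a)=1$ if and only if $a$ is an invertible square.
\end{proposition}

\begin{proof}
If $a=u^2$ is invertible, then so is $u$, and (1) and (5) give
\[
  1=D(uu^{-1})\leqslant D(u)\vee D(-u)=D(a).
\]

Conversely, let $D(a)=1$. Applying $h$, we find that $S(a)$ generates the unit
ideal. Let $m$ be a modulus of $a$. If $xa=xp$ with $p\in G$, then
$x(m+a)=x(m+p)$, and $m+p$ is invertible. So $m+a$ divides every element of
$S(a)$, and is therefore invertible. Now $(m+a)(m-a)=0$ gives $a=m$. Thus $a$
is a square, and $a=\frac12(m+a)$ is invertible.
\end{proof}

\section{\label{gelfand}The Gelfand transform}

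Relations (1)--(6) are designed to make $c\mapsto\hat c$ a unital
$*$-homomorphism. For completeness we recall the routine check. The opens
$D(a-q)$ and $D(q-a)$ form a Dedekind cut: it is bounded because $D(r\pm a)=1$
for large $r$, rounded by (6), disjoint by (4) and located by (3). Rational
constants and negation are clearly preserved. From
$D(a)\leqslant D(a+b)\vee D(-b)$ and (4) we get
$D(a)\wedge D(b)\leqslant D(a+b)$. Applied to $a-q$ and $b-q'$, and to their
negatives, this shows that sums are preserved. For products it then suffices to
consider $a,b\in G$, since $B=G-G$. In that case the identity
$ab-rs=(a-r)b+r(b-s)$ and (5) give the two required inequalities
\[
  D(a-r)\wedge D(b-s)\leqslant D(ab-rs),\qquad
  D(r-a)\wedge D(s-b)\leqslant D(rs-ab).
\]
The transform on $A$ is the complexification of the one on $B$.

\begin{theorem}\label{isometry}
For every $c\in A$ we have $\|\hat c\|=\|c\|$.
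\end{theorem}

\begin{proof}
For $a\in B$, Propositions \ref{main} and \ref{group}(d) give
\[
  \|\hat a\|<r\iff D(r-a)=D(r+a)=1\iff r\pm a\in G\iff\|a\|<r.
\]
For $c\in A$, apply this with $r^2$ in place of $r$ to $a=c^*c$, whose
transform is $|\hat c|^2$.
\end{proof}

\section{\label{applications}Some applications}

Theorem~\ref{isometry} is the main theorem of \cite{CS09}, and its proof is now
complete. The other parts of the duality are known \cite{BM97,BM06,Coq05}. We
show that they too follow quickly from the homomorphism $h$, which exhibits $X$
as a retract of the Zariski spectrum. Write $N(x)=D(x^2)=D(x)\vee D(-x)$. By
(1), (2), (3) and (5),
\[
  N(0)=0,\quad N(1)=1,\quad N(xy)=N(x)\wedge N(y),\quad
  N(x+y)\leqslant N(x)\vee N(y).
\]

\begin{lemma}\label{retract}
Every open $U$ of $X$ satisfies $U=\bigvee_{x\in h(U)}N(x)$.
\end{lemma}

\begin{proof}
By the four rules above, $\rad{S}\mapsto\bigvee_{x\in S}N(x)$ is a well-defined
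frame homomorphism $\Rad(B)\to\Op(X)$. So it is enough to prove
$D(a)=\bigvee_{x\in S(a)}N(x)$. If $xa=xp$ with $p\in G$, then (2) and (5) give
$N(x)=D(x^2p)=D(x^2a)\leqslant D(a)$. In the other direction, let $m$ be a
modulus of $a-r$. We have seen that $y=m+a-r$ lies in $S(a)$, and
$D(a-r)\leqslant D(y)\vee D(-m)\leqslant N(y)$. Now use (6).
\end{proof}

Recall that a locale is completely regular iff the opens $f^{-1}(0,\infty)$,
for real-valued maps $f$, form a base.

\begin{theorem}\label{onto}
The locale $X$ is compact and completely regular, and the Gelfand transform is
an isometric $*$-isomorphism from $A$ onto $C(X,\mathbb{C})$.
\end{theorem}

\begin{proof}
The opens $N(x)=(\hat x^2)^{-1}(0,\infty)$ form a base by Lemma~\ref{retract},
so $X$ is completely regular. Applying $h$ to an open cover of $X$, we obtain
an equation $1=x_1+\dots+x_n$ with $x_j\in h(U_j)$ for members
$U_1,\dots,U_n$ of the cover. Then $N(x_j)\leqslant U_j$ and
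$\bigvee_jN(x_j)=1$. So $X$ is compact. Moreover $w=\sum_jx_j^2$ lies in $G$
by Proposition~\ref{main}, because (2) and (3) give $N(x_j)\leqslant D(w)$.

Given $f:X\to\mathbb{R}$ and $r>0$, use the cover by all opens
$f^{-1}(q-r,q+r)$, so that $U_j=f^{-1}(q_j-r,q_j+r)$. We have
$\hat x_j^2\,|q_j-f|\leqslant r\hat x_j^2$, since the open on which the left
side exceeds the right is both below $N(x_j)$ and disjoint from $U_j$. Summing
over $j$ and dividing by $\hat w$, we obtain
\[
  |\hat a-f|\leqslant r\qquad\text{for}\qquad a=w^{-1}\sum_jq_jx_j^2 .
\]
The sets $\{a\in B\mid\|\hat a-f\|<2^{-k}\}$ are therefore inhabited. By
Theorem~\ref{isometry} they form a Cauchy approximation, whose limit has
transform $f$. For a complex-valued map, treat its real and imaginary parts
separately.
\end{proof}

In the opposite direction, the maps from a compact completely regular locale
$Y$ to $\mathbb{C}$ form a commutative C*-algebra under the pointwise
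operations and the norm of Section~\ref{prelim}; see \cite{BM06}.

\begin{proposition}\label{unit}
If $A=C(Y,\mathbb{C})$ for such a locale $Y$, then
$D(a)\mapsto a^{-1}(0,\infty)$ defines an isomorphism $e:\Op(X)\to\Op(Y)$.
\end{proposition}

\begin{proof}
Relations (1)--(6) hold for strict positivity of real numbers, so $e$ is a
frame homomorphism. It is onto because $Y$ is completely regular. Suppose that
$e(U)=1$. By Lemma~\ref{retract} and compactness of $Y$, there are
$x_1,\dots,x_n\in h(U)$ such that $w=\sum_jx_j^2$ is strictly positive on $Y$.
Then $w$ is an invertible element of $h(U)$, so $U\geqslant N(1)=1$.

Now let $e(U)\leqslant e(V)$. Since $X$ is regular, $U$ is the join of the
opens $W$ with $\neg W\vee U=1$. For such a $W$ we have $e(\neg W\vee V)=1$,
hence $\neg W\vee V=1$, hence $W\leqslant V$. So $U\leqslant V$, and $e$ is
injective.
\end{proof}

A unital $*$-homomorphism $\varphi$ acts on spectra by
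$D(a)\mapsto D(\varphi(a))$, and one sees on generators that the isomorphisms
of Theorem~\ref{onto} and Proposition~\ref{unit} are natural. Commutative
C*-algebras are therefore dually equivalent to compact completely regular
locales.

\end{document}
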